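\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit barriers]{Explicit barriers for singular solutions related to a critical Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Chan and DelaTorre: the existence, without phase-plane analysis, of singular solutions of $-\Delta u=u^{N/(N-2)}$ with a two-term expansion, and the existence of Yamabe metrics singular along a submanifold of $\R^n$ of dimension $(n-2)/2$. Each solution is trapped between two explicit barriers. No cut-off, weighted space, linear theory or contraction is needed. For $n=4$ we obtain the remainder $O((\log\frac1r)^{3/2})$. An appendix shows that this is optimal, so the exponent $1/4$ originally stated in this dimension has to be corrected.
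\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq3$. We study positive singular solutions of
\begin{equation}\label{eq:main}
-\Delta u=u^{\frac{N}{N-2}}\quad\text{in }B_1\setminus\{0\}\subset\R^N.
\end{equation}
They will be smooth away from the origin and very weak solutions across it. This means that $u\in L^{\frac N{N-2}}(B_1)$ and, with $\nu$ the inner normal,
\begin{equation}\label{eq:weak}
-\int_{B_1}u\Delta\zeta=\int_{B_1}u^{\frac N{N-2}}\zeta+\int_{\p B_1}u\,\frac{\p\zeta}{\p\nu}
\quad\text{for all }\zeta\in C^2(\overline{B_1})\text{ with }\zeta|_{\p B_1}=0.
\end{equation}

\subsection{Singular solutions}
Aviles \cite{A1,A2} found the leading behavior of the singular solutions of \eqref{eq:main}. He produced radial ones by ODE methods and asked for a construction that avoids the phase plane. Chan and DelaTorre answered with the following result \cite[Theorem 1.1]{CD}.

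\begin{thm}[Singular radial solutions]\label{thm:radial}
There is $\bar\eps\in(0,e^{-1})$ such that, for each $\eps\in(0,\bar\eps]$, equation \eqref{eq:main} has a smooth positive radial solution $\bar u=\bar u_\eps$ with
\begin{equation}\label{eq:asymp}
\bar u(r)=\left(\frac{N-2}{\sqrt2}\right)^{N-2}
\left(1-\frac N4\,\frac{\log t}{t}+O\big(t^{-\frac32}\big)\right)
\frac{1}{r^{N-2}\,t^{\frac{N-2}2}},
\qquad t=\log\frac1{\eps r}.
\end{equation}
The remainder is uniform for $r\in(0,1]$ and $\eps\in(0,\bar\eps]$.
\end{thm}

The proof in \cite{CD} is by gluing. It uses three successive approximations, an $L^1$ maximum principle, weighted \emph{a priori} estimates, the method of continuity and a contraction. Gluing is used again for the fractional Laplacian in \cite{CD2}, where the $\log\log$ term is traced back to V\'eron \cite{V}. Recently Xu and Yang \cite[Theorem 1.2]{XY} gave a direct radial construction for the $p$-Laplacian; their statement provides the leading term.

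Our proof rests on writing the solution as a multiple of $r^{2-N}s(t)^{-(N-2)/2}$. The two choices
\[
s=t+\frac{N}{2(N-2)}\log t\mp t^{-\frac12}
\]
give a super-solution and a sub-solution of the \emph{nonlinear} equation, and they are correctly ordered. Any solution between them satisfies \eqref{eq:asymp}.

\subsection{Singular Yamabe problem}
By Schoen and Yau \cite{SY}, the singular set of a complete conformal metric of constant positive scalar curvature on the $n$-sphere has dimension at most $\frac{n-2}2$. Below this dimension, such metrics were constructed by Mazzeo and Pacard \cite{MP} for submanifolds, and recently by W.~Li and H.~Zhang \cite{LZ26} for closed sets. Submanifolds of dimension exactly $\frac{n-2}{2}$ were treated by Pacard \cite{P}. Their codimension $N=\frac{n+2}2$ satisfies $\frac{n+2}{n-2}=\frac N{N-2}$, so $\bar u$ is the natural profile in the normal directions. The second main result of \cite{CD}, Theorem 1.3 there, is a local version of Pacard's theorem. We prove it in the following form.

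\begin{thm}\label{thm:yamabe}
Let $n\geq4$ be even and $N=\frac{n+2}2$. Let $\Sigma\subset\R^n$ be a smooth, properly embedded submanifold without boundary, of dimension $\frac{n-2}2$. Put $r=\dist(\cdot,\Sigma)$ and $\cT_{r_*}=\{r<r_*\}$, where $r_*>0$ is any number below the normal injectivity radius of $\Sigma$. For all small $\eps$, the problem
\begin{equation}\label{eq:yamabe}
\begin{cases}
-\Delta u=u^{\frac{n+2}{n-2}}&\text{in }\cT_{r_*}\setminus\Sigma,\\
u=0&\text{on }\p\cT_{r_*},
\end{cases}
\end{equation}
has a smooth positive solution such that $u^{\frac4{n-2}}|dz|^2$ is complete near $\Sigma$ and, as $r\searrow0$,
\begin{equation}\label{eq:rate}
u-\bar u_\eps(r)=
\begin{cases}
O\big(r^{-(N-3)}\big)&\text{for }N\geq4,\\
O\big((\log\frac1r)^{\frac32}\big)&\text{for }N=3.
\end{cases}
\end{equation}
\end{thm}

Unlike in \cite{CD}, the tube need not be thin. On the other hand, one clause of the original statement is \emph{not} recovered: for $N=3$ it has the exponent $\frac14$ in place of $\frac32$. The argument sketched in \cite[Section 4.6]{CD} takes $t^{3/4}$ as a super-solution of the linearized operator. However, by \eqref{eq:asymp} and \eqref{eq:lap-t} below,
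\[
(-\Delta-3\bar u^2)\,t^\gamma=\big(\gamma-\tfrac32+o(1)\big)\,r^{-2}t^{\gamma-1}\quad\text{as }r\searrow0,
\]
which is negative for $\gamma<\frac32$. In fact no positive solution has the stated rate.

\begin{prop}[Optimality]\label{prop:sharp}
Let $\Sigma\subset\R^4$ be a smooth closed embedded curve, and let $(\bar u_\eps)$ be any family as in Theorem \ref{thm:radial}, with $N=3$. For all small $r_*$, all $\eps\in(0,\bar\eps]$ and all $\gamma<\frac32$, problem \eqref{eq:yamabe} has no positive solution with $u-\bar u_\eps(r)=O((\log\frac1r)^\gamma)$.
\end{prop}

Several ingredients come from earlier work. Monotone iteration combined with an exhaustion is classical \cite{S,Ni}. For the fractional analogue of \eqref{eq:main}, Chen and Hajaiej \cite{CH} use monotone iteration to obtain new singular solutions from a given one. The \emph{Ansatz} $\bar u(\dist(\cdot,\Sigma))$ is that of \cite{P,MP}. The gaps between our barriers, in Theorem \ref{thm:radial} and for $N\geq4$ in Theorem \ref{thm:yamabe}, have the size of the super-solutions that \cite{CD} uses for the linearized operator. Our contribution is to choose barriers for the nonlinear equation itself, so that this operator never has to be inverted.

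Section \ref{sec:prelim} fixes the notation and recalls the barrier method. Theorems \ref{thm:radial} and \ref{thm:yamabe} are proved in Sections \ref{sec:radial} and \ref{sec:yamabe}. Appendix \ref{app} contains the proof of Proposition \ref{prop:sharp}; neither theorem depends on it.

\section{Notation and barriers}\label{sec:prelim}

\subsection{Numerology and explicit computations}
We set
\[
m=\tfrac{N-2}2,\qquad p=\tfrac N{N-2}=1+\tfrac1m,\qquad c_0=\big(\tfrac{N-2}{\sqrt2}\big)^{N-2},
\]
so that $c_0^{p-1}=2m^2$. The error of a function $u$ is
\[
\cE[u]=-\Delta u-f(u),\qquad f(u)=\max\{u,0\}^p.
\]
The function $f$ is $C^1$ and nondecreasing. The equation $\cE[u]=0$ is invariant under the scaling $u\mapsto\lambda^{N-2}u(\lambda\,\cdot)$.

The set $\Sigma$ will be either $\{0\}\subset\R^N$ or the submanifold of Theorem \ref{thm:yamabe}, and $R$ will be smaller than its normal injectivity radius. On $\overline{\cT_R}\setminus\Sigma$ the distance $r$ is smooth, $|\nabla r|=1$, and
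\[
\Delta r=\frac{N-1}r+h,\qquad h=-\sum_i\frac{\kappa_i}{1-r\kappa_i}.
\]
Here the $\kappa_i$ are the principal curvatures of $\Sigma$ at the nearest point, in the direction $\nabla r$. They are bounded by the inverse of the normal injectivity radius, so $K:=\sup|h|<\infty$. For functions of $r$ we get
\begin{equation}\label{eq:lap}
\Delta v(r)=v''+\Big(\frac{N-1}r+h\Big)v'.
\end{equation}
In particular, if $N=3$ and $t=\log\frac1{\eps r}$, then
\begin{equation}\label{eq:lap-t}
-r^2\Delta t^\gamma=\gamma(1+rh)\,t^{\gamma-1}-\gamma(\gamma-1)\,t^{\gamma-2}.
\end{equation}

\subsection{Ordered barriers}

\begin{lem}[Sub- and super-solutions]\label{lem:barrier}
Let $u_\pm$ be smooth on $\overline{\cT_R}\setminus\Sigma$, with
\[
\max\{u_-,0\}\leq u_+,\qquad \cE[u_-]\leq0\leq\cE[u_+].
\]
Then $\cE[u]=0$ has a classical solution in $\cT_R\setminus\Sigma$ such that $u_-\leq u\leq u_+$, and $u=\max\{u_-,0\}$ on $\p\cT_R$. It is smooth where it is positive. It is radial if $\Sigma=\{0\}$ and $u_-$ is radial.
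\end{lem}

\begin{proof}
Let $\Omega_j=\{1/j<r<R\}$. (If $\Sigma$ is not compact, take a bounded smooth open subset of this set that contains its intersection with $B_j$.) Starting from $v_0=u_-$, solve
\[
-\Delta v_{i+1}=f(v_i)\ \text{ in }\Omega_j,\qquad v_{i+1}=\max\{u_-,0\}\ \text{ on }\p\Omega_j.
\]
Since $f$ is nondecreasing, the maximum principle for $-\Delta$ gives $u_-\leq v_i\leq v_{i+1}\leq u_+$ by induction. These bounds do not depend on $i$ or $j$. By the local interior and boundary estimates for the Poisson equation \cite{GT}, we may let $i\to\infty$, and then $j\to\infty$ along a subsequence. In the radial case every $v_i$ is radial.
\end{proof}

\section{Construction of the radial solution}\label{sec:radial}

\subsection{The barriers}
In this subsection $t=\log\frac1r$.

\begin{lem}[Radial barriers]\label{lem:radial}
Let
\[
U_\pm=c_0\,r^{2-N}s_\pm(t)^{-m},\qquad s_\pm(t)=t+\tfrac p2\log t\mp t^{-\frac12}.
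\]
There is $R\in(0,e^{-1})$ such that $t\leq s_+\leq s_-$ and $\cE[U_-]\leq0\leq\cE[U_+]$ for $0<r\leq R$.
\end{lem}

\begin{proof}
In $\R^N$ we have $\Delta(r^{2-N}w(t))=r^{-N}(w''+2mw')$. For $U=c_0r^{2-N}s(t)^{-m}$ we also have $U^p=2m^2c_0r^{-N}s^{-m-1}$. Hence
\[
\frac{-\Delta U}{U^p}=s'-\frac p2\,\frac{(s')^2}{s}+\frac{s''}{2m}.
\]
As $t\to\infty$,
\[
s_\pm'=1+\frac p{2t}\pm\frac12t^{-\frac32},\qquad
\frac{(s_\pm')^2}{s_\pm}=\frac1t+O\Big(\frac{\log t}{t^2}\Big),\qquad
s_\pm''=O(t^{-2}).
\]
So the quotient equals $1\pm\frac12t^{-3/2}+O(t^{-2}\log t)$, and all the inequalities hold for large $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:radial}}
Lemmas \ref{lem:barrier} and \ref{lem:radial} give a smooth radial solution $U$ in $B_R\setminus\{0\}$ with $0<U_-\leq U\leq U_+$. For $\eps\leq\bar\eps:=R/2$, put
\[
\bar u_\eps(r)=\eps^{N-2}U(\eps r).
\]
This is a solution in $B_2\setminus\{0\}$. It lies between the two functions $c_0r^{2-N}s_\pm(t)^{-m}$, where now $t=\log\frac1{\eps r}$. Since $mp=\frac N2$,
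\[
s_\pm^{-m}=t^{-m}\Big(1-\frac N4\,\frac{\log t}t+O\big(t^{-\frac32}\big)\Big),
\]
which proves \eqref{eq:asymp}.

From $s_+\geq t$ and the interior gradient estimate \cite[Theorem 3.9]{GT} on the balls $B_{|x|/2}(x)$, we also get
\begin{equation}\label{eq:bounds}
\bar u\leq c_0\,r^{2-N}t^{-m},\qquad|\bar u'|\leq C(N)\,r^{1-N}t^{-m}\qquad\text{for }0<r\leq1.
\end{equation}
Thus $\bar u^p\leq Cr^{-N}t^{-N/2}$ is integrable, and $r^{N-1}(\bar u+|\bar u'|)\to0$ as $r\searrow0$. Green's formula on $B_1\setminus B_r$ gives \eqref{eq:weak} in the limit.\qed

\section{Construction of the singular Yamabe metric}\label{sec:yamabe}

\subsection{\emph{Ansatz} and barriers}
The scaling with $\lambda=r_*$ turns $\bar u_\eps$ into $\bar u_{\eps r_*}$, so we may assume $r_*=1$. Write
\[
T=\log\tfrac1\eps,\qquad t=T+\log\tfrac1r.
\]
In this section $C$ depends only on $N$ and $K$, and $T$ will be large. By \eqref{eq:lap} and \eqref{eq:bounds}, the function $\bar u(r)$ on $\cT_1\setminus\Sigma$ has error
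\[
|\cE[\bar u]|=|h\bar u'|\leq Cr^{1-N}t^{-m}.
\]
We absorb it with
\[
\psi(r)=1+\int_r^1\rho^{2-N}e^{K\rho}\,d\rho,
\]
which, by \eqref{eq:lap}, satisfies
\begin{equation}\label{eq:psi}
-\Delta\psi=r^{1-N}e^{Kr}\big(1+(K+h)r\big)\geq r^{1-N}.
\end{equation}
The barriers are
\[
u_\pm=\bar u\pm\varphi,\qquad
\varphi=\begin{cases}
T^{-\frac14}\psi&\text{for }N\geq4,\\
T^{-\frac34}t^{\frac12}\psi&\text{for }N=3.
\end{cases}
\]
By the mean value theorem,
\begin{equation}\label{eq:Q}
\pm\cE[u_\pm]\geq Q:=-\Delta\varphi-p(\bar u+\varphi)^{p-1}\varphi-Cr^{1-N}t^{-m}.
\end{equation}
We check that $Q>0$ on $\{0<r\leq 1\}$ when $T$ is large.

\subsection{The case $N\geq4$}
Here $\psi\leq Cr^{3-N}$ and $\bar u+\varphi\leq CT^{-1/4}r^{2-N}$. By \eqref{eq:psi},
\[
r^{N-1}Q\geq T^{-\frac14}-CT^{-\frac p4}-CT^{-m}>0.
\]

\subsection{The case $N=3$}
Here $\psi=\log\frac1r+O(1)$, so $t-\psi\geq T-C$ and $r\psi^5\leq C$. Also $3\bar u^2\leq\frac3{2r^2t}$ by \eqref{eq:bounds}. The product rule, \eqref{eq:psi} and \eqref{eq:lap-t} give
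\[
r^2t^{\frac12}(-\Delta-3\bar u^2)(t^{\frac12}\psi)
\geq t-e^{Kr}+\tfrac12(1-Kr)\psi-\tfrac32\psi\geq T-C.
\]
Since $\psi\geq1+\log\frac1r$, we have $t\leq T\psi$. So the terms of higher order in $\varphi$ satisfy
\[
r^2t^{\frac12}(6\bar u\varphi^2+3\varphi^3)\leq CT^{-\frac12}r\psi^3+3T^{-\frac14}r^2\psi^5\leq C.
\]
Therefore $r^2t^{1/2}Q\geq T^{1/4}-C>0$.

\subsection{Proof of Theorem \ref{thm:yamabe}}\label{sec:end}
Fix $T$ so large that $Q>0$ and $\varphi(1)=T^{-1/4}\geq c_0T^{-m}$. Then $u_-\leq0$ on $\p\cT_1$. By \eqref{eq:Q} and Lemma \ref{lem:barrier}, there is a solution of $-\Delta u=f(u)$ that vanishes on $\p\cT_1$ and satisfies $|u-\bar u|\leq\varphi$. This gives \eqref{eq:rate}.

In particular $u\geq\bar u/2$ near $\Sigma$. As $u$ is superharmonic, it is positive in $\cT_1\setminus\Sigma$, and so it is a smooth solution of \eqref{eq:yamabe}. Finally, near $\Sigma$ the length element is
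\[
u^{\frac2{n-2}}|dz|=u^{\frac1{N-2}}|dz|\geq\frac{c\,|dz|}{r\sqrt t}.
\]
Since $|dz|\geq|dr|$ and $\int_0^1\frac{dr}{r\sqrt t}=\infty$, the metric is complete there.\qed

\appendix

\section{Optimality of the remainder for $N=3$}\label{app}

Let $\Sigma$ and $\bar u_\eps$ be as in Proposition \ref{prop:sharp}. Rescale the tube to width $1$, and put
\[
T=\log\tfrac1{\eps r_*},\qquad t=T+\log\tfrac1r,\qquad\tau=t/T\in[1,1+\log\tfrac1r].
\]
By \eqref{eq:asymp} and the gradient estimate, $r^2\bar u^2=\frac1{2t}(1+O(t^{-1}\log t))$ and $|\bar u'|\leq C\bar u/r$. As $r_*\to0$, both $T$ and the normal injectivity radius of the rescaled curve tend to infinity, while its curvature vector $\kappa$ tends to zero with all derivatives. Below, $r_*$ is small, constants do not depend on $r_*$ or $\eps$, and $o(1)$ tends to zero with $r_*$, uniformly in $\eps$ and in the point.

\subsection{A solution with the exact rate}
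For $z\in\cT_1$, let $y$ be the nearest point of $\Sigma$, let $\sigma$ be the arclength parameter of $y$, and put $\xi=\kappa(y)\cdot(z-y)$. Then $\nabla\sigma$ is the unit tangent at $y$ divided by $1-\xi$, and
\begin{gather*}
rh=-\frac\xi{1-\xi},\qquad r\p_r\xi=\xi=o(1)\,r,\qquad\Delta\xi=o(1),\\
|\nabla\sigma|=1+o(1),\qquad\Delta\sigma=o(1).
\end{gather*}

\begin{lem}\label{lem:u0}
The rescaled problem \eqref{eq:yamabe} has a positive solution $u_0$ with
\[
\tfrac15T^{-\frac12}\tau^{\frac32}\leq\bar u-u_0\leq4T^{-\frac12}\tau^{\frac32}.
\]
\end{lem}

\begin{proof}
Let $\tilde u=(1+\frac\xi2)\bar u$ and $\eta=T^{-1}+r^{1/2}$. We have
\[
\Delta\tilde u=-\big(1+\tfrac\xi2\big)\bar u^3+\big[\big(1+\tfrac\xi2\big)h+\tfrac\xi r\big]\bar u'+\tfrac12\bar u\Delta\xi,
\]
and the square bracket is $O(\xi^2/r)$. Hence $r^2\cE[\tilde u]=o(1)T^{-1/2}\eta$.

Consider $L_w=-\Delta-f'(w)$, where $w$ is any function with $|w-\tilde u|\leq3T^{-1/2}\tau^{3/2}$. Then $r^2f'(w)=\frac3{2t}(1+O(t^{-1}\log t+r\tau^2))$. So \eqref{eq:lap} and \eqref{eq:lap-t} give
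\[
r^2L_w\tau^{\frac32}=o(1)\eta,\qquad
r^2L_w\tau=-\tfrac1{2T}+o(1)\eta,\qquad
r^2L_wr^{\frac12}=-\big(\tfrac34+o(1)\big)r^{\frac12}.
\]
Thus the functions $g_\pm=3\tau^{3/2}\pm(\tau+r^{1/2})$ satisfy
\begin{equation}\label{eq:g}
\mp r^2L_wg_\pm\geq\tfrac13\eta,\qquad
\tau^{\frac32}\leq g_-\leq3\tau^{\frac32}\leq g_+\leq5\tau^{\frac32}.
\end{equation}
By the mean value theorem, $\cE[\tilde u-\phi]=\cE[\tilde u]-L_w\phi$ for some $w$ between $\tilde u-\phi$ and $\tilde u$. It follows that
\[
u_-=\tilde u-T^{-\frac12}g_-\quad\text{and}\quad u_+=\tilde u-\tfrac1{10}T^{-\frac12}g_+
\]
are ordered and satisfy $\cE[u_-]\leq0\leq\cE[u_+]$. At $r=1$ we have $\tilde u=(2^{-1/2}+o(1))T^{-1/2}$, $g_-=1$ and $g_+=5$, so $u_-<0<u_+$ there. Being superharmonic and positive near $\Sigma$, the function $u_+$ is positive everywhere. Lemma \ref{lem:barrier} now gives $u_0$, which is positive as in Section \ref{sec:end}. The estimate follows from \eqref{eq:g} and $\tilde u-\bar u=o(1)T^{-1/2}$.
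\end{proof}

\subsection{Three standard facts}
To exclude all other solutions we use the following.

\smallskip
(a) \emph{Maximum principle.} Let $\Omega\subset\cT_1\setminus\Sigma$ be open, and let $-\Delta v\geq Wv$ in $\Omega$ with $r^2W\leq\frac18$. If $v\geq0$ on $\p\Omega\setminus\Sigma$ and $r^{1/2}v\to0$ as $r\searrow0$, then $v\geq0$. Indeed, $-\Delta r^{-1/2}=(\frac14+o(1))r^{-5/2}>Wr^{-1/2}$, so $r^{1/2}v$ has no negative interior minimum.

\smallskip
(b) \emph{Schoen's Harnack inequality} (see \cite{LZ03} for a proof). If $u$ is a smooth positive solution of $-\Delta u=u^3$ in $B_{3R}\subset\R^4$, then $\sup_{B_R}u\cdot\inf_{B_{2R}}u\leq CR^{-2}$.

\smallskip
(c) \emph{Small energy estimate.} Let $u$ be a smooth positive solution of $-\Delta u=u^3$ on the closure of a ball $B\subset\R^4$, and let $d=\dist(\cdot,\p B)$. Then
\[
\min\{1,\max_B(d\,u)\}^4\leq C\int_Bu^4.
\]
To see this, let $x$ maximize $d\,u$ and put $\ell=\frac12\min\{d(x),1/u(x)\}$. On $B_\ell(x)$ we have $u\leq2u(x)$ and $\ell^2|\Delta u|\leq2u(x)$. The gradient estimate gives $u\geq u(x)/2$ on $B_{c\ell}(x)$, and we integrate over this ball.

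\subsection{Proof of Proposition \ref{prop:sharp}}
Suppose that $u$ is such a solution, rescaled, and let $v=u-u_0$. By Lemma \ref{lem:u0},
\begin{equation}\label{eq:v}
0<v\leq5T^{-\frac12}\tau^{\frac32}\quad\text{in some neighborhood of }\Sigma.
\end{equation}
By convexity $-\Delta v\geq3u_0^2v$. So $v\geq0$ everywhere by (a), and then also $-\Delta v\geq v^3$.

We will show that $ru=o(1)$ in the whole tube. Once this is known, (a) applies to $-v$ with $W=u^2+uu_0+u_0^2$. It gives $v\leq0$, which contradicts \eqref{eq:v}.

\smallskip
\emph{Step 1: an integral bound.} Fix $y\in\Sigma$ and $\rho\in(0,\frac18]$, and write $t_\rho,\tau_\rho$ for the values of $t,\tau$ at $r=\rho$. Measure $\sigma$ from $y$, and set
\[
\chi=\rho^2+r^2-\sigma^2,\qquad\Omega=\{0<r<\rho,\ \chi>0\}\subset B_{3\rho}(y),\qquad A=\inf_{B_{3\rho}(y)\setminus\Sigma}v.
\]
We have $\Delta\chi=4+o(1)$ and $2\nabla\chi\cdot\nabla g_+=4r\p_rg_+\geq-6g_+/t$. Together with \eqref{eq:g}, this gives $L_{u_0}(\chi g_+)\leq0$ in $\Omega$. By (a),
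\[
v\geq\frac{A\,\chi\,g_+}{2\rho^2g_+(\rho)}\quad\text{in }\Omega.
\]
Letting $r\searrow0$ along $\sigma=0$ and using \eqref{eq:v}, we find $A\leq CT^{-1/2}\tau_\rho^{3/2}=Ct_\rho^{-1/2}\tau_\rho^2$.

By (a) with $W=0$, the function $v$ dominates the Green potential in $B_{6\rho}(y)$ of every $\phi\in C_c^\infty(B_{6\rho}(y)\setminus\Sigma)$ with $0\leq\phi\leq v^3$. The Green function is at least $c\rho^{-2}$ on $B_{3\rho}(y)\times B_{3\rho}(y)$. Hence
\begin{equation}\label{eq:mass}
\int_{B_{3\rho}(y)}v^3\leq C\rho^2A\leq C\rho^2t_\rho^{-\frac12}\tau_\rho^2.
\end{equation}

\smallskip
\emph{Step 2: near $\Sigma$.} Let $r(z)=\rho\leq\delta$, where $\delta\leq\frac18$ is a small constant, and let $B=B_{\rho/4}(z)$. By Lemma \ref{lem:u0}, $u\geq u_0\geq c\rho^{-1}t_\rho^{-1/2}$ on $B_{\rho/2}(z)$. So (b) gives $\sup_Bu\leq C\rho^{-1}t_\rho^{1/2}$. From $u\leq\bar u+v$ and \eqref{eq:mass},
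\[
\int_Bu^3\leq C\rho\,t_\rho^{-\frac12}\big(t_\rho^{-1}+\rho\tau_\rho^2\big),
\qquad\text{and so}\qquad
\int_Bu^4\leq C\big(T^{-1}+\delta^{\frac12}\big).
\]
Fix $\delta$ so small that, for small $r_*$, (c) forces $d\,u\leq1$ on $B$. Then $u\leq8/\rho$ on $B'=B_{\rho/8}(z)$, whence $\int_{B'}u^4\leq CT^{-1/2}$. Applying (c) on $B'$ gives $\rho u(z)\leq CT^{-1/8}$. Thus $ru=o(1)$ for $r\leq\delta$.

\smallskip
\emph{Step 3: away from $\Sigma$.} We use moving spheres, arguing as Berestycki and Nirenberg \cite{BN} do for planes. Let $\omega$ be a unit normal at $y\in\Sigma$, and let $z_0=y+\delta^{-1}\omega$. For small $r_*$ we have $\dist(z_0,\Sigma)=\delta^{-1}$. For $\lambda^2<\delta^{-2}-1$, let $I_\lambda$ be the inversion in $\p B_\lambda(z_0)$, and let $D_\lambda=\cT_1\cap B_\lambda(z_0)$.

The tube is the union of the balls $B_1(y')$, $y'\in\Sigma$. A ray from $z_0$ that meets the closure of such a ball does so at distances in an interval $[a,b]$, with $ab=|z_0-y'|^2-1>\lambda^2$. If $q\in[a,b]$ and $q<\lambda$, then $\lambda^2/q\in(a,b)$. Therefore $I_\lambda$ maps $\overline{\cT_1}\cap B_\lambda(z_0)$ into $\cT_1$, and we can define on $D_\lambda$
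\[
w_\lambda(z)=\frac{\lambda^2}{|z-z_0|^2}\,u(I_\lambda z)-u(z).
\]
This function vanishes on $\p B_\lambda(z_0)$, is positive on the rest of $\p D_\lambda$, and tends to $+\infty$ at $I_\lambda(\Sigma)$. Its first term is a Kelvin transform, so it solves the same equation as $u$. Where $w_\lambda<0$, we thus have $-\Delta w_\lambda=Ww_\lambda$ with $0\leq W\leq3u^2$. This is bounded uniformly in $\lambda$, because the sets $D_\lambda$ stay away from $\Sigma$.

For $\lambda\leq\delta^{-1}-1$ the set $D_\lambda$ is empty. Whenever $w_\lambda\geq0$, it is superharmonic and hence positive in $D_\lambda$. For slightly larger $\lambda$ the set $\{w_\lambda<0\}$ then has small measure, so it is empty by the maximum principle for domains of small volume \cite{BN}. By continuity, $w_\lambda\geq0$ for all $\lambda^2<\delta^{-2}-1$.

Given $r\in(\delta,1)$, choose $\lambda^2=(\delta^{-1}-r)(\delta^{-1}-\delta)$, which is in this range. By Step 2,
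\[
u(y+r\omega)\leq\frac{\delta^{-1}-\delta}{\delta^{-1}-r}\,u(y+\delta\omega)\leq2u(y+\delta\omega)=o(1).
\]
Hence $ru=o(1)$ in all of $\cT_1\setminus\Sigma$, which completes the proof.\qed

\end{document}
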